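# A SHORT PROOF OF THE CRITICAL THRESHOLDS IN 2D RESTRICTED EULER-POISSON EQUATIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Liu–Tadmor classification of global solutions to the two-dimensional restricted Euler-Poisson equations. The solution is expressed through a single scalar, which moves like a particle in a potential on the half line. One lemma on turning points then replaces the phase plane analysis, for zero and nonzero background at once. The proof also corrects the original statement for vacuum data, and in one branch of the threshold with nonzero background.

## 1. INTRODUCTION AND STATEMENT OF MAIN RESULTS

A cold, self-repelling fluid in the plane obeys the Euler-Poisson equations
$$\partial_t\rho+\nabla\cdot(\rho U)=0,\qquad \partial_tU+U\cdot\nabla U=-k\nabla\phi,\qquad -\Delta\phi=\rho-c,$$
with coupling constant $k>0$ and background $c\ge0$. Along particle paths, the velocity gradient $M$ satisfies a Riccati equation with the nonlocal forcing $k\nabla\otimes\nabla\Delta^{-1}(\rho-c)$. Keeping only the isotropic part of this forcing gives the Restricted Euler-Poisson (REP) system of Liu and Tadmor [6],
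$$M'+M^2=\frac k2(\rho-c)I,\qquad \rho'+\rho\operatorname{tr}M=0,\qquad (M,\rho)(0)=(M_0,\rho_0). \tag{1.1}$$
Here $'$ is the material derivative, $M_0$ is a real $2\times2$ matrix and $\rho_0\ge0$. This is an ordinary differential system on each path, and we call its solution *global* if it exists for all $t\ge0$. Solutions depend smoothly on their data, so a smooth family of paths stays smooth for all time exactly when each of its members is global.

Critical thresholds between global regularity and finite time breakdown were found for the 1D Euler-Poisson equations by Engelberg, Liu and Tadmor [2]. The thresholds of (1.1) were computed by Liu and Tadmor [7]. They pass to the eigenvalues of $M$ and study a family of phase portraits, three for $c=0$ and five for $c>0$. In the hardest one, a homoclinic loop is produced by a continuation argument, and the proof of breakdown outside the loop is omitted. Later work gives thresholds in higher dimensions [4] and for a weakly restricted model [3], as well as necessary conditions and rates for blow-up [5]. We know of no second proof of the full two-dimensional classification.

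The results are stated in terms of the divergence and the squared spectral gap,
$$d:=\operatorname{tr}M,\qquad \Gamma:=(\operatorname{tr}M)^2-4\det M.$$
All regions below are subsets of $\{(\rho,d,\Gamma)\mid\rho\ge0\}$. Both theorems involve the region
$$S_1:=\{\Gamma<0\}\cup\{\Gamma=0,\ \rho>0\}.$$

**Theorem 1.1** (Zero background). *Let $k>0$ and $c=0$. The solution of (1.1) is global if and only if $(\rho_0,d_0,\Gamma_0)\in S_0\cup S_1\cup S_2$, where*
$$S_0:=\{\rho=0,\ \Gamma\ge0,\ d\ge\sqrt\Gamma\},\qquad S_2:=\{\rho>0,\ \Gamma>0,\ d\ge g(\rho,\Gamma)\},$$
$$g(\rho,\Gamma):=\operatorname{sgn}(\Gamma-2k\rho)\sqrt{\Gamma-2k\rho+2k\rho\ln\frac{2k\rho}{\Gamma}}.$$

**Theorem 1.2** (Nonzero background). *Let $k>0$ and $c>0$. The solution of (1.1) is global if and only if $(\rho_0,d_0,\Gamma_0)\in S_1\cup S_2\cup S_3$, where now*
$$S_2:=\left\{0<\Gamma<\frac{k\rho^2}{2c}\quad\text{and}\quad\begin{cases}|d|\le g_1(\rho,\Gamma)&\text{if }\Gamma\le\max\{k\rho,\,2k(\rho-c)\}\\ d=g_1(\rho,\Gamma)&\text{otherwise}\end{cases}\right\},$$
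$$S_3:=\left\{\Gamma=\frac{k\rho^2}{2c},\quad\rho\ge2c,\quad d=g_2(\rho)\right\},$$
*with*
$$g_1(\rho,\Gamma):=\sqrt{\Gamma-2k\left[c+\sqrt{\rho^2-2c\Gamma/k}+\rho\ln\frac{\rho-\sqrt{\rho^2-2c\Gamma/k}}{2c}\right]},$$
$$g_2(\rho):=\sqrt{\frac{k\rho^2}{2c}-2ck+2k\rho\ln\frac{2c}{\rho}}.$$
*A condition involving $g_1$ is understood to fail when its radicand is negative.*

We make four remarks. Citations of [7] refer to its arXiv version.

1. For $\rho_0>0$, Theorem 1.1 and the regions $S_1,S_3$ of Theorem 1.2 are exactly those of [7]. The restriction $\rho\ge2c$ only says that $g_2$ is real. The functions $g,g_1,g_2$ are also unchanged. In the two places described next, the statements printed in [7] are false and had to be corrected.

2. In the part of $S_2$ where $\Gamma\ge2k(\rho-c)$, Theorem 1.2 of [7] imposes $d\ge g_1$. Take $k=c=1$, $\rho_0=\frac32$ and $M_0=\operatorname{diag}(\frac12,-\frac12)$. This is a steady state of (1.1) with $\Gamma_0=1=2k(\rho_0-c)$, yet $d_0=0<g_1=\sqrt{3\ln2-2}$. Conversely, data with $d_0>g_1$ always break down, by Lemma 2.4(a) below. Our $S_2$ agrees with Lemma 3.5 of [7], so the slip there occurs in passing from that lemma to the theorem.

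3. For $\rho_0=0$, both theorems of [7] impose $\Gamma_0\le0$ and $d_0\ge0$. For $c=0$ this excludes the global solution $M=\operatorname{diag}(0,(1+t)^{-1})$. For $c>0$ it includes $M=-\omega\tan(\omega t)I$ with $\omega^2=kc/2$, which blows up.

4. Our unknown is the dilation factor $r=\exp\frac12\int_0^td$, which is the scale factor familiar from Raychaudhuri's equation [8]. It is the geometric mean of the variables $\exp\int_0^t\lambda_i$ used by Liu and Shin [5], where $\lambda_i$ are the eigenvalues of $M$. The energy (2.4) is the first integral of [7] written in this variable. The proportionality of the trace-free part of $M$ to $\rho$ is also in [7], and reading a motion from its potential is classical [1, §4]. The simplification lies in combining these with Lemma 2.3, from which every breakdown with $\rho_0>0$ follows. No eigenvalue dynamics, linearization, invariant manifolds or Riccati comparisons are needed.

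Section 2 contains all the dynamics, for every $c\ge0$. It uses only the basic existence and uniqueness theorem for ordinary differential equations. Sections 3 and 4 read off the two theorems.

## 2. 2D REP AS A MOTION ON THE HALF LINE

Let $r>0$ be the solution, on its maximal interval $[0,T)$, of
$$r''=-\frac{\Gamma_0}{4r^3}+\frac{k\rho_0}{2r}-\frac{kc}{2}\,r,\qquad r(0)=1,\quad r'(0)=\frac{d_0}2. \tag{2.1}$$

**Lemma 2.1.** *The solution of (1.1) is*
$$\rho=\frac{\rho_0}{r^2},\qquad M=\frac{r'}{r}I+\frac{N}{r^2},\qquad N:=M_0-\frac{d_0}2I, \tag{2.2}$$
*and its life span is $T$. If $\inf r>0$, then $T=\infty$.*

*Proof.* The matrix $N$ is trace-free, so $N^2=-(\det N)I=\frac14\Gamma_0I$. For the functions (2.2) we therefore have $\operatorname{tr}M=2r'/r$, whence $\rho'=-\rho\operatorname{tr}M$, and
$$M'+M^2=\left(\frac{r''}{r}+\frac{\Gamma_0}{4r^4}\right)I=\frac k2(\rho-c)I.$$
The initial values match as well.

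The right side of (2.1) is globally Lipschitz on each half line $[\delta,\infty)$, $\delta>0$. Hence $\inf r>0$ implies $T=\infty$. If $T<\infty$, then $\int_0^t\operatorname{tr}M=2\ln r(t)$ is unbounded on $[0,T)$, so $M$ cannot be continued to time $T$. □

Equation (2.1) is Newton's law $8r''=-V'(r)$, where
$$V(x):=-\frac{\Gamma_0}{x^2}-4k\rho_0\ln x+2kcx^2,\qquad V'(x)=\frac2{x^3}\left(\Gamma_0-2k\rho_0x^2+2kcx^4\right). \tag{2.3}$$
Thus the energy is conserved:
$$4(r')^2+V(r)=E:=d_0^2+V(1). \tag{2.4}$$

### 2.1. Complex or Zero Spectral Gap

**Lemma 2.2.** *If $(\rho_0,d_0,\Gamma_0)\in S_1$, then $T=\infty$.*

*Proof.* Here $V(0+)=+\infty$. Since $V(r)\le E$, we have $\inf r>0$. □

### 2.2. Real Spectral Gap

When $\Gamma_0>0$ we have $V(0+)=-\infty$. The next lemma says that the particle avoids falling into the origin only if it escapes to infinity or is stopped by the potential.

**Lemma 2.3.** *Let $\Gamma_0>0$ and $T=\infty$. Then either $c=0$ and $r(t)\to\infty$, or the closure of the range of $r$ contains a point $m>0$ with*
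$$V(m)=E,\qquad V'(m)\le0. \tag{2.5}$$

*Proof.* If $r'(t)=0$ and $r''(t)\ge0$ at some time $t$, take $m=r(t)$.

Otherwise $r''<0$ at every zero of $r'$. There is then at most one such zero, since between two of them $r$ would have a local minimum. So $r$ is eventually monotone, and it has a limit $m\in[0,\infty]$.

If $m=\infty$, the bound $V(r)\le E$ forces $c=0$. If $m<\infty$, then $4(r')^2\to E-V(m)$, with $V(0):=-\infty$. This limit must vanish because $r$ converges. Hence $m>0$ and $V(m)=E$. In turn $8r''\to-V'(m)$, and this limit must vanish because $r'\to0$. □

Now suppose that
$$\rho_0>0,\qquad\Gamma_0>0,\qquad 2c\Gamma_0\le k\rho_0^2, \tag{2.6}$$
and set
$$\sigma:=\sqrt{\rho_0^2-2c\Gamma_0/k},\qquad a:=\sqrt{\frac{\Gamma_0}{k(\rho_0+\sigma)}},\qquad G:=V(a)-V(1).$$
The last factor in (2.3) is a quadratic in $x^2$, linear if $c=0$, whose smallest root is $a^2$. So $V'(a)=0$, and $\{V'\le0\}$ is an interval with left endpoint $a$, unbounded if $c=0$. In particular,
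$$V(x)<V(a)\ \text{ for }x<a,\qquad\text{and (2.5) implies }\ m\ge a\ \text{ and }\ E\le V(a). \tag{2.7}$$
Since $\Gamma_0/a^2=k(\rho_0+\sigma)$ and $2kca^2=k(\rho_0-\sigma)$, we also have
$$G=\Gamma_0-2k\left[c+\sigma+\rho_0\ln a^2\right]. \tag{2.8}$$

**Lemma 2.4.** *Assume (2.6).*

*(a) If $d_0^2>G$, then $T=\infty$ if and only if $c=0$ and $d_0>0$.*

*(b) If $d_0^2\le G$, then $T=\infty$ if and only if $a\le1$ or $d_0=\sqrt G$.*

*Proof.* Note that $E-V(a)=d_0^2-G$.

(a) Here $E>V(a)$, so by (2.7) no point satisfies (2.5). By Lemma 2.3, $T=\infty$ requires $c=0$ and $r\to\infty$. When $c=0$ we have $V\le V(a)<E$ everywhere, so $r'$ never vanishes. If $d_0>0$, then $r\ge1$ and $T=\infty$. If $d_0<0$, then $r\le1$ cannot tend to infinity, so $T<\infty$.

(b) Here $E\le V(a)$. If $r(t)=a$ at some time, then $r'(t)=0$ by (2.4), and so $r\equiv a$ by uniqueness. Thus for $a\le1$ we have $r\ge a$ throughout, and $T=\infty$.

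For $a>1$ we have $r<a$ throughout. By Lemma 2.3 and (2.7), $T=\infty$ then requires $m=a$ and $E=V(a)$, that is, $d_0^2=G$. At this energy $4(r')^2=V(a)-V(r)>0$, so again $r'$ never vanishes. If $d_0>0$, then $r\ge1$ and $T=\infty$. If $d_0<0$, then $r\le1$ cannot approach $m=a$, so $T<\infty$. □

## 3. 2D REP WITH ZERO BACKGROUND

**Proof of Theorem 1.1.** Lemma 2.2 covers $S_1$. Two cases remain.

If $\rho_0=0$ and $\Gamma_0\ge0$, equation (2.1) reads $r''=-\Gamma_0/(4r^3)$, and its solution is given by
$$r^2=\left(1+\tfrac t2\big(d_0-\sqrt{\Gamma_0}\big)\right)\left(1+\tfrac t2\big(d_0+\sqrt{\Gamma_0}\big)\right).$$
This is positive for all $t\ge0$ exactly when $d_0\ge\sqrt{\Gamma_0}$, which gives $S_0$.

If $\rho_0>0$ and $\Gamma_0>0$, then (2.6) holds, with $\sigma=\rho_0$ and $a^2=\Gamma_0/(2k\rho_0)$. Here $G\ge0$, since $V$ is maximal at $a$. By (2.8),
$$g(\rho_0,\Gamma_0)=\operatorname{sgn}(a-1)\sqrt G.$$
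By Lemma 2.4, the solution is global exactly for $d_0\ge-\sqrt G$ when $a\le1$, and exactly for $d_0\ge\sqrt G$ when $a>1$. Since $G=0$ when $a=1$, in all cases the condition is $d_0\ge g(\rho_0,\Gamma_0)$. This gives $S_2$. □

## 4. 2D REP WITH NONZERO BACKGROUND

**Proof of Theorem 1.2.** Lemma 2.2 covers $S_1$. If $\rho_0=\Gamma_0=0$, then $r''=-\frac{kc}2r$, so $r$ reaches zero in finite time. If $2c\Gamma_0>k\rho_0^2$, then $V'>0$ everywhere, and $T<\infty$ by Lemma 2.3.

All remaining data satisfy (2.6). Now $a^2=(\rho_0-\sigma)/(2c)$, so by (2.8) $G$ is the radicand of $g_1(\rho_0,\Gamma_0)$. By Lemma 2.4, the solution is global if and only if
$$a\le1\ \text{ and }\ d_0^2\le G,\qquad\text{or}\qquad a>1\ \text{ and }\ d_0=\sqrt G. \tag{4.1}$$
The inequality $a\le1$ means $\Gamma_0-k\rho_0\le k\sigma$. It holds exactly when $\Gamma_0\le k\rho_0$ or $(\Gamma_0-k\rho_0)^2\le k^2\sigma^2$, and the latter simplifies to $\Gamma_0\le2k(\rho_0-c)$. Hence for $2c\Gamma_0<k\rho_0^2$, condition (4.1) describes $S_2$.

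Finally let $2c\Gamma_0=k\rho_0^2$. Then $a^2=\rho_0/(2c)$, and $G$ is the radicand of $g_2(\rho_0)$. Since $V$ is now strictly increasing, $G=V(a)-V(1)$ has the sign of $\rho_0-2c$. So (4.1) reduces to $\rho_0\ge2c$ and $d_0=g_2(\rho_0)$, which is $S_3$. □

*Remark.* Both $a$ and $G$ are continuous as $c\downarrow0$. The singular nature of this limit, noted in [7], comes from Lemma 2.4(a). A particle that crosses the barrier at $a$ outwards escapes when $c=0$. For any $c>0$, the term $2kcx^2$ sends it back over the barrier and into the origin.

## REFERENCES

[1] V. I. Arnold, *Mathematical Methods of Classical Mechanics*, 2nd ed., Springer, New York, 1989.

[2] S. Engelberg, H. Liu and E. Tadmor, Critical thresholds in Euler-Poisson equations, *Indiana Univ. Math. J.* 50 (2001), 109–157.

[3] Y. Lee, Upper-thresholds for shock formation in two-dimensional weakly restricted Euler-Poisson equations, *Commun. Math. Sci.* 15 (2017), 593–607.

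[4] Y. Lee and H. Liu, Thresholds in three-dimensional restricted Euler-Poisson equations, *Physica D* 262 (2013), 59–70.

[5] H. Liu and J. Shin, Necessary conditions for blow-up solutions to the restricted Euler-Poisson equations, arXiv:2107.04155.

[6] H. Liu and E. Tadmor, Spectral dynamics of the velocity gradient field in restricted flows, *Comm. Math. Phys.* 228 (2002), 435–466.

[7] H. Liu and E. Tadmor, Critical thresholds in 2D restricted Euler-Poisson equations, arXiv:math/0203145; *SIAM J. Appl. Math.* 63 (2003), 1889–1910.

[8] A. Raychaudhuri, Relativistic cosmology. I, *Phys. Rev.* 98 (1955), 1123–1126.
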